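# The critical value of the contact process with rapid stirring: the sharp constant in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the contact process on $\mathbb Z^2$ with stirring rate $N$ has critical birth rate $1+\frac{\log N}{2\pi N}+O(1/N)$. The constant $1/(2\pi)$ is twice the lower bound of Levit and Valesin, which had been expected to be sharp. For $d\ge3$ we reduce the error in the known asymptotic formula from $o(1/N)$ to $O(1/N^2)$. We also prove a conjecture of Mytnik and Shlomov on general birth kernels.

## 1. Introduction

In the contact process with stirring $(\xi_t)$, particles occupy distinct sites of $\mathbb Z^d$. Each particle dies at rate 1. At rate $\lambda$ it places a child on a uniformly chosen neighbouring site, provided that site is empty. The contents of the two ends of each edge are exchanged at rate $N$.

Let $\lambda_c(d,N)$ be the infimum of those $\lambda$ for which the process started from one particle survives with positive probability. For $d\ge3$, let $G(x)$ be the Green function of discrete-time simple random walk.

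### Previous results

Durrett and Neuhauser [DN] proved that $\lambda_c\to1$ as $N\to\infty$. Konno [Ko] showed that $\lambda_c-1$ has order $N^{-1/3}$ for $d=1$, order $(\log N)/N$ for $d=2$, and order $1/N$ for $d\ge3$. For $d\ge3$, the upper bound of Katori [Ka] and the lower bound of Berezin and Mytnik [BM] give
$$\lambda_c(d,N)=1+\frac{G(0)-1}{2dN}+o(1/N).$$

Let $g(t)$ be the expected time in $[0,t]$ that two initially adjacent particles spend adjacent under rate-one stirring. The main theorem of Levit and Valesin [LV] says that
$$\lambda_c(d,N)-1\ \ge\ (1-o(1))\,\frac{g(N)}{dN}\qquad(d\ge2).\tag{1.1}$$
For $d=2$ they showed that $g(t)\sim(\log t)/(2\pi)$, and hence
$$\liminf_{N\to\infty}\frac N{\log N}\,(\lambda_c(2,N)-1)\ge\frac1{4\pi}.$$
They expected this to be sharp. To my knowledge it has remained the best lower bound, and Konno's order-of-magnitude estimate the best upper bound.

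Mytnik and Shlomov [MS] studied the model in $d\ge3$ in which a child of $x$ is sent to $y\ne x$ with probability $q(y-x)$, where $q$ is a function of the $\ell^1$ norm. For its critical value $\lambda_c^q(d,N)$ they proved
$$\liminf_{N\to\infty}N(\lambda_c^q-1)\ge\vartheta_q:=\frac1{2d}\sum_{x,y}q(x)q(y)G(x-y).$$
They conjectured that $N(\lambda_c^q-1)\to\vartheta_q$ (Conjecture 2.4 in the arXiv version).

### New results

**Theorem 1.** There is a constant $K$ such that, for all large $N$,
$$\left|\lambda_c(2,N)-1-\frac{\log N}{2\pi N}\right|\le\frac KN .$$

**Theorem 2.** For each $d\ge3$,
$$\lambda_c(d,N)=1+\frac{G(0)-1}{2dN}+O(N^{-2}).$$

**Theorem 3.** Let $d\ge3$. Let $q$ be a probability distribution on $\mathbb Z^d\setminus\{0\}$ that is invariant under permutations and sign changes of the coordinates. Then
$$\lambda_c^q(d,N)\le1+\vartheta_q/N+O(N^{-2}).$$
In particular, the Mytnik–Shlomov conjecture holds.

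Both bounds in Theorem 1 are new. In Theorem 2 we claim novelty only for the lower bound. Together they show that the sharp form of (1.1) is
$$\lambda_c(d,N)-1\sim\frac{g(N^2)}{dN}\qquad(d\ge2).$$
Informally, [LV] counts collisions within one lifetime, whereas in the plane relatives keep colliding up to times of order $N$.

### Method

We replace the number of particles by a capacity-like quantity, defined as the maximum of an energy functional over weights on the occupied sites. An exact identity (Lemma 2.2) shows that stirring and suppressed births cancel in its drift. For survival, we combine this with a block argument. For extinction, we add a cubic term that detects crowded configurations and apply a maximum principle.

Weights and Green function kernels appear in the second-moment method of Holley and Liggett [HL]. Comparing survival probabilities with test functions of finite sets goes back to Harris [H]. The comparison with oriented percolation is the standard one; see [D].

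## 2. Preliminaries

### 2.1 Notation

We write $|x|$ for the Euclidean norm, $|x|_*=\max(|x|,1)$, and $1_x$ for the indicator of $\{x\}$. Put
$$\Delta f(x)=\sum_{y\sim x}(f(y)-f(x)),\qquad |\nabla f|(x)=\max_{y\sim x}|f(y)-f(x)|.$$
The symbols $\langle\cdot,\cdot\rangle$, $\|\cdot\|$, $\|\cdot\|_1$ and $*$ denote the $\ell^2$ inner product, the $\ell^2$ norm, the $\ell^1$ norm and convolution.

Throughout, $1\le\lambda\le2$, and
$$\beta=\frac\lambda{2d},\qquad N'=N+\beta,\qquad \kappa=\frac{\beta}{(\lambda+1)N'}\asymp\frac1N .$$
Positive constants $c,C$ depend only on $d$. In particular they do not depend on the parameters $\eta,\Lambda,\theta,K$ introduced below. These parameters are fixed first, and all estimates are for $N$ large in terms of them.

The process is driven by independent Poisson clocks attached to *marks* $m$. A mark has a rate $r(m)$ and acts on finite sets $A$ as follows.

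- A death at $x$ has rate 1 and removes $x$.
- An arrow $x\to y$, where $x\sim y$, has rate $\beta$ and adds $y$ if $x\in A$.
- A swap along an edge $e$ has rate $N$ and applies the transposition $\pi_e$ of its endpoints.

The generator is $LF(A)=\sum_m r(m)(F(mA)-F(A))$. Domination by a branching process excludes explosion.

Let $\sigma(A)$ be the survival probability from $A$. It is translation invariant and nondecreasing in $\lambda$. The Markov property and the relation $m(A\cup A')=mA\cup mA'$ give
$$L\sigma=0,\qquad \sigma(A\cup A')\le\sigma(A)+\sigma(A').\tag{2.1}$$

### 2.2 Kernels

For $d=2$, let $\mathfrak a$ be the potential kernel of simple random walk. We use the following standard facts [LL, Chapter 4]:

- For $d=2$: $\mathfrak a(0)=0$, $\Delta\mathfrak a=4\cdot1_0$, and $\mathfrak a(x)=\frac2\pi\log|x|+\text{const}+O(|x|^{-2})$.
- For $d\ge3$: $\Delta G=-2d\cdot1_0$ and $G(x)=c_d|x|^{2-d}+O(|x|^{-d})$.

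Define $\Gamma=-\mathfrak a-1_0$ for $d=2$, and $\Gamma=G-1_0$ for $d\ge3$. Then
$$\Delta\Gamma=-1_{\{|x|=1\}},\qquad \Gamma(v)=\Gamma(0)\ \text{ for }|v|=1.\tag{2.2}$$
Moreover,
$$\begin{aligned}d=2:&\quad \left|\Gamma(x)+\tfrac2\pi\log|x|_*\right|\le C,&&|\nabla\Gamma|(x)\le C|x|_*^{-1};\\ d\ge3:&\quad |\Gamma(x)|\le C|x|_*^{-1},&&|\nabla\Gamma|(x)\le C|x|_*^{-2}.\end{aligned}\tag{2.3}$$

**Lemma 2.1.** Let $d=2$ and $\omega=\Delta|\cdot|_*$. For $x\ne0$ we have $\frac1{2|x|}\le\omega(x)\le\frac C{|x|}$. If $F\in C^2[0,\infty)$ has bounded second derivative, then, uniformly in $x\neq0$ and $\ell\ge1$,
$$\Delta\big[F(|\cdot|_*/\ell)\big](x)=F'(0)\,\omega(x)/\ell+O(\ell^{-2}).$$

*Proof.* Let $n=x/|x|$ and $y=x+v$, where $v$ is a unit lattice vector. We have $|y|^2-(y\cdot n)^2=1-(v\cdot n)^2$ and $|y|\le2|x|$. Hence
$$|y|_*-y\cdot n\ge\frac{1-(v\cdot n)^2}{4|x|}.$$
Summing over $v$ gives the lower bound on $\omega$. Taylor's formula gives the upper bound. It also shows that the Laplacian in the statement equals $F'(|x|/\ell)\omega(x)/\ell+O(\ell^{-2})$. Finally, $F'(|x|/\ell)=F'(0)+O(|x|/\ell)$. ∎

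### 2.3 The drift identity

Fix a function $f$ on $\mathbb Z^d$ and a symmetric function $\psi$ of three sites. Fix also an even function $\chi$ with $\chi(v)=\chi(0)$ for $|v|=1$, so that $\Delta\chi(0)=0$. Put
$$\varphi=\kappa\Gamma+\chi,\qquad\varphi_0=\varphi(0),\qquad \delta=\lambda-1-(\lambda+1)\varphi_0 .\tag{2.4}$$
By (2.2), $\varphi(v)=\varphi_0$ for $|v|=1$.

For finitely supported $\mu:\mathbb Z^d\to[0,\infty)$, define
$$\Phi(\mu)=2\langle f,\mu\rangle-\|\mu\|^2-\langle\mu,\varphi*\mu\rangle+2\sum_\tau\psi(\tau)\mu_\tau .$$
Here $\tau=\{x,y,z\}$ ranges over three-element sets, and $\mu_\tau=\mu_x\mu_y\mu_z$. Let
$$R_x(\mu)=\frac12\frac{\partial\Phi}{\partial\mu_x}=f(x)-\mu_x-(\varphi*\mu)(x)+\sum_{\{y,z\}\not\ni x}\psi(x,y,z)\mu_y\mu_z ,$$
where $\{y,z\}$ always denotes a two-element set. Call $\mu$ *balanced* if $R_x(\mu)=0$ for every $x$ in its support $S$.

Marks act on weights as follows.

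- A death at $x$ sets $\mu_x$ to zero.
- An arrow $x\to y$ with $x\in S$ and $y\notin S$ adds $\mu_x1_y$. Other arrows do nothing.
- A swap replaces $\mu$ by $\mu\circ\pi_e$.

Thus $m\mu$ has support $mS$. Put
$$I_m=\Phi(m\mu)-\Phi(\mu),\qquad\mathcal D(\mu)=\sum_m r(m)I_m,\qquad \mathcal E\psi(\tau)=\sum_e\big(\psi(\pi_e\tau)-\psi(\tau)\big).$$

**Lemma 2.2.** If $\mu$ is balanced, then
$$\begin{aligned}\mathcal D(\mu)={}&\delta Q+2N'\langle\mu,\Delta f-(\Delta\chi)*\mu\rangle+2N'\sum_\tau\mu_\tau\,\mathcal E\psi(\tau)+\mathcal B\\&-\beta\sum_{e=\{x,y\}\subseteq S}\big[I_e+(1-\varphi_0)(\mu_x-\mu_y)^2\big],\end{aligned}\tag{2.5}$$
where $Q\ge\|\mu\|^2/3$ and
$$\mathcal B=2\beta\sum_{x\in S}\ \sum_{y\sim x,\,y\notin S}\mu_x^2\sum_{z\in S\setminus\{x\}}\psi(x,y,z)\mu_z .$$

*Proof.* Since $R_x(\mu)=0$, a death at $x\in S$ has increment
$$I_x=-(1+\varphi_0)\mu_x^2.\tag{2.6}$$

A swap along $e=\{x,y\}$ preserves $\|\mu\|$ and adds $\nu=(\mu_x-\mu_y)(1_y-1_x)$ to $\mu$. We have $\langle\nu,\varphi*\nu\rangle=0$. So, with $w=f-\varphi*\mu$,
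$$I_e=-2(\mu_x-\mu_y)(w(x)-w(y))+2\sum_\tau\big(\psi(\pi_e\tau)-\psi(\tau)\big)\mu_\tau.\tag{2.7}$$

Now let $x\in S$ and $y\notin S$. The quantity $I_{x\to y}-I_e+I_x$ is a mixed second difference of $\Phi$ in the coordinates $x$ and $y$. It equals $2\mu_x^2\big(-\varphi_0+\sum_{z\in S\setminus\{x\}}\psi(x,y,z)\mu_z\big)$. Hence
$$I_{x\to y}=(1-\varphi_0)\mu_x^2+I_e+2\mu_x^2\sum_{z\in S\setminus\{x\}}\psi(x,y,z)\mu_z.\tag{2.8}$$

Put $\mathcal N=\sum_x\sum_{y\sim x}\mu_x\mu_y$. Summing over marks gives
$$\begin{aligned}\mathcal D={}&-(1+\varphi_0)\|\mu\|^2+\beta(1-\varphi_0)\Big[2d\|\mu\|^2-\mathcal N-\sum_{e\subseteq S}(\mu_x-\mu_y)^2\Big]\\&+N'\sum_eI_e-\beta\sum_{e\subseteq S}I_e+\mathcal B.\end{aligned}$$
By (2.7), summation by parts and (2.2),
$$\sum_eI_e=2\langle\mu,\Delta f-(\Delta\chi)*\mu\rangle+2\kappa\mathcal N+2\sum_\tau\mu_\tau\mathcal E\psi(\tau).$$
The total coefficient of $\|\mu\|^2$ is $\delta$. That of $\mathcal N$ is $2N'\kappa-\beta(1-\varphi_0)=-\beta\delta/(\lambda+1)$. This proves (2.5) with $Q=\|\mu\|^2-\beta\mathcal N/(\lambda+1)$. Since $\mathcal N\le2d\|\mu\|^2$, we have $Q\ge\|\mu\|^2/(\lambda+1)$. ∎

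## 3. Survival in two dimensions

**Proposition 3.1.** Let $d=2$. There is $K$ such that $\sigma(\{0\})>0$ for $\lambda=1+\frac{\log N}{2\pi N}+\frac KN$ and all large $N$.

In this section $\psi=0$. Let $\theta\ge1$, and put
$$\ell=\lfloor N/\theta\rfloor,\qquad T=\ell^2/N',\qquad B=678 .$$

**Step 1: the kernel.** Let $F(u)=\log(1+u)+2/(1+u)$, so that $F'(0)=-1$. Take
$$\chi(x)=\kappa\Big[\tfrac2\pi\big(\log\ell+F(|x|_*/\ell)\big)+C_0\Big].$$
By (2.3), an absolute constant $C_0$ can be chosen so that
$$\kappa\le\varphi(x)\le\frac CN\Big(1+\log\big(1+\ell/|x|_*\big)\Big),\qquad|\nabla\varphi|(x)\le\frac C{N|x|_*}.\tag{3.1}$$
In particular, $0<\varphi_0\le1$. For $x\ne0$, Lemma 2.1 and (3.1) give
$$-2N'\Delta\chi(x)\ge\frac1{\ell^2}\Big(\frac{c\ell}{|x|}-C\Big)\ge\frac BT\varphi(x)-\frac C{\ell^2}.\tag{3.2}$$
The second inequality holds because $cu-CB\log(1+u)$ is bounded below on $[0,\infty)$.

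Uniformly in $1\le\lambda\le1+(\log N)/N$,
$$\delta=\lambda-1-\frac{\lambda}{4N+\lambda}\Big(\frac2\pi\log\ell+O(1)\Big)=\lambda-1-\frac{\log N}{2\pi N}+O_\theta(1/N).$$
Also $1/T=O_\theta(1/N)$. For each $\theta$ we can therefore choose $K$ so that
$$\delta\ge6B/T.\tag{3.3}$$

**Step 2: the functional.** For $z\in\mathbb R^2$, let $f_z(x)=(1-|x-z|^2/\ell^2)_+^2$. Let $W^z(A)$ be the maximum of $\Phi$, with $f=f_z$, over all $\mu\ge0$ supported in $A$. The maximum exists because $\varphi\ge0$, and it is increasing in $A$.

Any maximiser $\mu$ is balanced, so $\mu+\varphi*\mu=f_z$ on its support $S$. It follows that $S\subseteq\{f_z>0\}$ and
$$\mu_x\le1,\qquad\kappa\|\mu\|_1\le1,\tag{3.4}$$
$$W^z(A)=\langle f_z,\mu\rangle=\|\mu\|^2+\langle\mu,\varphi*\mu\rangle\ge\|\mu\|^2+\kappa\|\mu\|_1^2.\tag{3.5}$$
Since $m\mu$ is supported in $mS\subseteq mA$, we also have
$$W^z(mA)-W^z(A)\ge I_m.\tag{3.6}$$

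**Step 3: the drift.** Fix a sign. For $0\le t\le T$, let $z_t=(\pm\ell t/T,0)$, $f=f_{z_t}$ and $W_t=W^{z_t}$. We claim that
$$T(\partial_t+N'\Delta)f\ge\tfrac18-338f\quad\text{on }\{f>0\}.\tag{3.7}$$

Write $f=h_+^2$, where $h=1-|x-z_t|^2/\ell^2$, and suppose $h(x)>0$. Then $T\partial_tf\ge-4h$. The four increments
$$i_v=h(x+v)-h(x)=-\big(2v\cdot(x-z_t)+1\big)/\ell^2$$
sum to $-4/\ell^2$. If $h\le\frac12$, one of them is at least $(\ell-1)/\ell^2\ge1/(2\ell)$. Since $(h+i)_+^2-h^2\ge2hi+i_+^2$ for all real $i$, the left side of (3.7) is at least
$$\tfrac14\,1_{\{h\le1/2\}}-12h\ \ge\ \tfrac14-13h\ \ge\ \tfrac18-338h^2.$$
This proves (3.7).

Let $\mu$ be a maximiser for $W=W_t(A)$. On $S$ we have $w=\mu$, so (2.7) gives $I_e=-2(\mu_x-\mu_y)^2$ for $e\subseteq S$. The second line of (2.5) is therefore nonnegative. By (3.3), $\delta Q\ge(B/T)(1+\varphi_0)\|\mu\|^2$. Combining this with (3.2) and (3.5), we get
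$$\mathcal D(\mu)\ge\frac BTW-\frac C{\ell^2}\|\mu\|_1^2+2N'\langle\mu,\Delta f\rangle .$$

The function $t\mapsto W_t(A)$ is Lipschitz. Using the same $\mu$ at later times shows that $\partial_tW\ge2\langle\mu,\partial_tf\rangle$ for almost every $t$. Hence, by (3.7),
$$T(\partial_tW+\mathcal D)\ge2W+\tfrac14\|\mu\|_1-C\|\mu\|_1^2/N .$$
By (3.5), $\|\mu\|_1^2\le CNW$. The last term is thus always at least $-CW$. If $W/N$ is small, it is absorbed by $\frac14\|\mu\|_1$. So for a sufficiently small absolute constant $\alpha>0$,
$$T(\partial_tW+\mathcal D)\ge2W-CW\,1_{\{W>2\alpha N\}}.\tag{3.8}$$

Call $A$ *$j$-rich* if $W^{(j\ell,0)}(A)\ge\alpha N$. After decreasing $\alpha$, we may assume that $A_0=\{x:|x|\le\ell/2\}$ is $0$-rich. Indeed, $f_0\ge\frac12$ on $A_0$ and $|A_0|\ge N$. By (3.1), the average of $\varphi(x-y)$ over $x,y\in A_0$ is at most $C/N$. The uniform weight of total mass $u$ on $A_0$ therefore has $\Phi\ge u-Cu^2/N$, and optimising gives $W^0(A_0)\ge cN$.

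**Step 4: the block estimate.** Splitting the sum at distance $\sqrt N$ and using (3.4), we find that for every $x$,
$$\sum_y\frac{\mu_y}{|x-y|_*}\le C\sqrt N .$$
By (3.1), $|\nabla w|\le C/\ell+CN^{-1/2}\le CN^{-1/2}$. Now (2.6)–(2.8) give $|I_e|\le CN^{-1/2}(\mu_x+\mu_y)$ and $|I_x|,|I_{x\to y}|\le C\mu_x$. Consequently $|I_m|\le C$ for all marks, and
$$\sum_mr(m)I_m^2\le C\|\mu\|^2\le CW.$$
By (3.6), there is an absolute constant $C_1$ such that
$$Le^{-\gamma W}\le e^{-\gamma W}\big(-\gamma\mathcal D+C_1\gamma^2W\big)\qquad(0\le\gamma\le1).$$

Set
$$\gamma_t=\frac{e^{-t/T}}{C_1T},\qquad Y_t=e^{-\gamma_tW_t},\qquad \Theta=\gamma_T\,\alpha N\ge c\theta^2 .$$
Using (3.8) and then $ue^{-u}\le4e^{-3u/4}$, we obtain
$$(\partial_t+L)Y_t\le\frac CT\,\gamma_tW_t\,e^{-\gamma_tW_t}1_{\{W_t>2\alpha N\}}\le\frac CT\,e^{-3\Theta/2}.\tag{3.9}$$

Let $\zeta$ be the process restricted to the box $\mathbb B=[-3\ell,3\ell]^2$, meaning that marks act by $A\mapsto(mA)\cap\mathbb B$. Since $W_t(A)$ depends only on $A\cap\mathbb B$, (3.9) also holds for the generator of this finite Markov chain. If $\zeta_0$ is $0$-rich, Dynkin's formula and Markov's inequality give
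$$\mathbb P\big(W_T(\zeta_T)<\alpha N\big)\le e^{\Theta}\big(e^{-e\Theta}+Ce^{-3\Theta/2}\big)\le Ce^{-c\theta^2}.$$
Applying this with both signs, $\zeta_T$ is both $1$-rich and $(-1)$-rich with probability at least $1-Ce^{-c\theta^2}$.

**Step 5: percolation.** Start $\xi$ from $A_0$. For $n\ge0$ and $j+n$ even, run the process restricted to $(j\ell,0)+\mathbb B$ during $[nT,(n+1)T]$, starting from the part of $\xi_{nT}$ in that box. This process is contained in $\xi$. Declare $(j,n)$ *open* if either

- $\xi_{nT}$ is not $j$-rich, or
- the restricted process ends both $(j-1)$-rich and $(j+1)$-rich.

Given the history up to time $nT$, each site of row $n$ is open with probability at least $1-Ce^{-c\theta^2}$. Sites with $|j-j'|\ge8$ use disjoint sets of clocks.

By [LSS], a Bernoulli field on $\mathbb Z$ with a fixed range of dependence and marginals close enough to 1 dominates an independent field of any prescribed density $p<1$. We apply this conditionally, row by row. Choose $p$ so that oriented site percolation is supercritical. Then choose $\theta$ large enough for the domination, and finally $K$ as in (3.3).

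With positive probability there is an infinite open path from $(0,0)$ with steps $(\pm1,1)$. By induction, $\xi_{nT}$ is $j$-rich, hence nonempty, at every site $(j,n)$ of this path. Thus $\sigma(A_0)>0$, and $\sigma(\{0\})>0$ by (2.1). ∎

## 4. Extinction

**Proposition 4.1.** For each $d\ge2$ there is $K$ such that, for all large $N$, $\sigma(\{0\})=0$ when
$$\lambda=1+\frac{\log N}{2\pi N}-\frac KN\quad(d=2),\qquad \lambda=1+\frac{G(0)-1}{2dN}-\frac K{N^2}\quad(d\ge3).$$

### 4.1 The choice of functional

We use parameters $0<\eta\le1/34$, $\Lambda\ge1$ and $\theta\ge1$, to be chosen in this order. The constant $b\ge d$ will be large, depending only on $d$. Set
$$\begin{array}{llll}d=2:& s=1,& M=N/\Lambda,&\tilde\chi(x)=\frac{2\kappa}\pi\log\big(N/\theta+|x|_*\big);\\[4pt] d\ge3:& s=\frac52,& M=N^2,&\tilde\chi(x)=-\theta N^{-2}\big(b+|x|_*^2\big)^{-1/4}.\end{array}$$
Take $f\equiv1$ and $\chi=\tilde\chi-1/M$. Thus $\varphi=\tilde\varphi-1/M$, where $\tilde\varphi=\kappa\Gamma+\tilde\chi$. Finally, take
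$$\psi=\frac\Lambda N\,D^{-s},\qquad D(x,y,z)^2=b+|x-y|^2+|y-z|^2+|z-x|^2 .$$

Moving each argument by at most one lattice step changes $D$ by at most 4. For large $b$, such a move therefore changes $\psi$ by a factor of at most 2, and by an amount of at most $C(\Lambda/N)D^{-s-1}$.

**Lemma 4.2.** If $b$ is large enough, then
$$\mathcal E\psi\le-\frac\Lambda ND^{-s-2},\qquad\text{and}\qquad N'\Delta\chi(x)\ge\frac{c\theta}{N|x|^s}-\frac{C\theta^2}{M^2}\quad(x\ne0).$$

*Proof.* Let $\bar x$ be the mean of three sites $x_1,x_2,x_3$. Moving $x_i$ by a unit vector $v$ changes $D^2$ by $6v\cdot(x_i-\bar x)+2$. These $6d$ increments have sum $12d$. Their squares have sum $24(D^2-b+d)\le24D^2$. By Taylor's formula for $u\mapsto u^{-s/2}$, the Laplacian of $D^{-s}$ on $\mathbb Z^{3d}$ is at most
$$-3s(2d-2-s)D^{-s-2}+O(D^{-s-3}),$$
uniformly for large $b$. Since $3s(2d-2-s)\ge3$, this is at most $-D^{-s-2}$ when $b$ is large.

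To obtain $\mathcal E\psi$ from the Laplacian of $\psi$, one subtracts
$$\psi(x,x,z)+\psi(y,y,z)-2\psi(x,y,z)$$
for each adjacent pair $\{x,y\}$ in the triple. This quantity is nonnegative, because $u^{-s/2}$ is convex and decreasing and $D(x,x,z)^2+D(y,y,z)^2\le2D(x,y,z)^2$. The first claim follows.

For $d=2$, the second claim is Lemma 2.1 with $F(u)=\log(1+u)$ and $\ell=N/\theta$.

For $d\ge3$, put $u=b+|x|^2$. Its increments have sum $2d$, and their squares have sum $8|x|^2+2d\le8u$. So for large $b$,
$$\Delta u^{-1/4}\le-\big(\tfrac d2-\tfrac54\big)u^{-5/4}+O(u^{-7/4})\le-\tfrac18u^{-5/4}.$$
Using $|x|_*$ in place of $|x|$ only raises $\tilde\chi(0)$, which cannot decrease $\Delta\tilde\chi(x)$ for $x\ne0$. ∎

We now fix $b$. We also need the pointwise bounds
$$\begin{aligned}d=2:&\quad|\tilde\varphi(x)|\le\frac CN\big(1+\log(1+N/|x|_*)\big),&&|\nabla\varphi|(x)\le\frac C{N|x|_*};\\ d\ge3:&\quad|\tilde\varphi(x)|\le\frac C{N|x|_*}+N^{-5/2},&&|\nabla\varphi|(x)\le\frac C{N|x|_*^2}+N^{-4}.\end{aligned}\tag{4.1}$$
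These follow from (2.3). For $d\ge3$, bound $\tilde\chi$ and its gradient separately on $|x|\le(N/\theta)^2$ and on the complement.

### 4.2 Good and admissible sets

For a finite set $A$ and $x\in A$, define
$$P_x=\sum_{y\in A\setminus\{x\}}|x-y|^{-s},\qquad Z_x(p)=\sum_{\{y,z\}\subseteq A\setminus\{x\}}D(x,y,z)^{-p},\qquad E_x=\frac{P_x}N+\frac1M .$$
Define the *load* of $x$ by
$$t_x(A)=\frac{|A|-1}M+\frac\Lambda NZ_x(s).$$
Call $A$ *good* if all its loads are at most $\eta$, and *admissible* if all are at most $4\eta$. Both properties pass to subsets. The empty set and singletons are good. An admissible set satisfies $|A|\le M$ and $Z_x(s)\le N/\Lambda$.

**Lemma 4.3.** If $A$ is admissible and $x\in A$, then:

(a) $P_x\le C\sqrt N$;

(b) $\sum_{y\in A}|\tilde\varphi(x-y)|\le C\Lambda^{-1/2}$;

(c) $\sum_{y\in A}(|\varphi|+|\nabla\varphi|)^2(x-y)\le CE_x$;

(d) $N\big(\sum_{y\in A\setminus\{x\}}|\nabla\varphi|(x-y)\big)^2\le C\big(Z_x(s+2)+E_x\big)$.

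Moreover, if $A$ is good, then $mA$ is admissible for every mark $m$.

*Proof.* For $r\ge1$, let $n(r)$ be the number of points of $A\setminus\{x\}$ within distance $r$ of $x$. Each pair of these points contributes at least $cr^{-p}$ to $Z_x(p)$. Hence
$$n(r)\le1+Cr^{p/2}Z_x(p)^{1/2},\qquad p\in\{s,s+2\}.\tag{4.2}$$
In this proof, sums over $r$ run over $1,2,4,\dots$

(a) We have $P_x\le C\sum_r r^{-s}n(r)$. Apply (4.2) with $p=s$.

(b) For $d=2$, (4.1) and (4.2) bound the sum by
$$\frac CN\Big(|A|+\sum_{r\le N}(1+n(r))\Big)\le C\Big(\frac1\Lambda+\frac{\log N}N+\Lambda^{-1/2}\Big).$$
For $d\ge3$ they bound it by
$$\frac CN\Big(1+\sum_{r\le N^{6/5}}\frac{n(r)}r+\frac M{N^{6/5}}\Big)+MN^{-5/2}\le CN^{-1/5}.$$

(c) By (4.1), $(|\varphi|+|\nabla\varphi|)^2(y)$ is at most $C/M$ for $y=0$. For $y\neq0$ it is at most $C(N^{-1}|y|^{-s}+M^{-2})$. Here we use $\log^2(1+u)\le Cu$ when $d=2$, and split at $|y|=N^2$ when $d\ge3$. Now sum, using $|A|\le M$.

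(d) Let $j=1$ if $d=2$, and $j=2$ otherwise. Put $V=\sum_{y\in A\setminus\{x\}}|x-y|^{-j}$. A point nearest to $x$ contributes at most $P_x^{1/2}$. For the other points, use (4.2) with $p=s+2$. This gives
$$V\le P_x^{1/2}+CZ_x(s+2)^{1/2}\sum_{r\le N^j}r^{s/2+1-j}+CMN^{-j^2}.$$
In both cases the sum over $r$ is at most $C\sqrt N$. So $V^2/N\le C(Z_x(s+2)+E_x)$, and (d) follows from (4.1). For $d\ge3$, the extra term $N^{-4}$ in (4.1) contributes only $CN(MN^{-4})^2\le C/M$.

Finally, let $A$ be good. A death does not increase loads, and a swap at most doubles them. Consider an arrow $x\to y$ that adds $y$. Comparing triples containing $y$ with triples containing $x$, we see that a point $z\in A\setminus\{x\}$ has new load at most $3t_z(A)+1/M+\Lambda/N$. The new loads of $x$ and $y$ are at most $2t_x(A)+1/M+\Lambda P_x/N$. By (a), all these are at most $4\eta$ for large $N$. ∎

From now on, $\Lambda$ is large enough that the bound in (b) is at most $\eta/8$.

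For admissible $A$, let $W(A)\ge0$ be the maximum of $\Phi$ over the box $[0,2]^A$, with weights extended by zero outside $A$. We have $W(\varnothing)=0$ and
$$W(\{x\})=w_1:=1/(1+\varphi_0).$$

**Lemma 4.4.** Let $A$ be admissible.

(a) The maximiser is unique, lies in $[\frac12,\frac32]^A$, and is balanced.

(b) For every $\mu'\in[0,2]^A$, we have $W(A)\le\Phi(\mu')+2\sum_{x\in A}R_x(\mu')^2$.

(c) If $t_x(A)>\eta$, then $W(A)\ge W(A\setminus\{x\})+w_1$.

*Proof.* Write $R_x(\mu)=1-\mu_x+p_x(\mu)$. On the box, both $|p_x|$ and $\sum_{y\in A}|\partial p_x/\partial\mu_y|$ are at most
$$4t_x(A)+2/M+\eta/4\le17\eta\le\tfrac12 .$$
The Hessian of $\Phi$ is therefore at most $-\mathrm{Id}$. Also $R_x>0$ when $\mu_x=0$, and $R_x<0$ when $\mu_x=2$. So the maximiser is unique and interior, and it satisfies $\mu_x=1+p_x(\mu)$. This proves (a).

Within the box, the Hessian bound gives
$$\Phi(\mu'+\nu)\le\Phi(\mu')+2\langle R(\mu'),\nu\rangle-\tfrac12\|\nu\|^2.$$
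Maximising the right side over $\nu\in\mathbb R^A$ proves (b).

For (c), let $\mu$ be the maximiser for $A\setminus\{x\}$. By (a) and Lemma 4.3(b),
$$R_x(\mu)\ge1-\tfrac32\cdot\tfrac\eta8+\tfrac14t_x(A)\ge1 .$$
Hence $\Phi(\mu+w_11_x)-\Phi(\mu)=2w_1R_x(\mu)-(1+\varphi_0)w_1^2\ge w_1$. ∎

### 4.3 The drift on good sets

**Lemma 4.5.** One can choose $\eta,\Lambda,\theta$ and $K_0$, depending only on $d$, so that the following holds for large $N$. If $\delta\le-K_0/M$, then $LW(A)\le-1/M$ for every nonempty good set $A$.

*Proof.* Let $\mu$ be the maximiser for $A$, and put
$$\rho_m=\sum_{z\in mA}R_z(m\mu)^2.$$
By Lemma 4.4(b), $W(mA)-W(A)\le I_m+2\rho_m$. For an edge $e\subseteq A$ this reads $-I_e\le2\rho_e$. Since $\varphi_0\le1$ and $\beta\le N$, (2.5) yields
$$LW(A)\le\delta Q-2N'\langle\mu,(\Delta\chi)*\mu\rangle+2N'\sum_\tau\mu_\tau\mathcal E\psi(\tau)+\mathcal B+4\sum_mr(m)\rho_m.\tag{4.3}$$

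We estimate $\rho_m$ using the fact that $R_z(\mu)=0$ on $A$. For distinct $x,z\in A$, put
$$k(x,z)=\sum_{z'\in A\setminus\{x,z\}}\psi(x,z,z'),\qquad J_x=\sum_{y\in A\setminus\{x\}}|\nabla\varphi|(x-y)+\frac\Lambda NZ_x(s+1).$$
Then
$$k(x,z)\le\Lambda P_x/N,\qquad\sum_zk(x,z)\le2\eta.\tag{4.4}$$
By Cauchy–Schwarz, $Z_x(s+1)^2\le Z_x(s)Z_x(s+2)$. Goodness and Lemma 4.3(d) then give
$$NJ_x^2\le C(1+\Lambda\eta)Z_x(s+2)+CE_x.\tag{4.5}$$

*Death at $x\in A$.* For $z\in A\setminus\{x\}$, we have $|R_z(m\mu)|\le C(|\varphi(x-z)|+k(x,z))$. By (4.4) and Lemma 4.3(c),
$$\rho_m\le C\Lambda E_x.$$

*Arrow $x\to y$ with $x\in A$ and $y\notin A$.* For $z\in A$,
$$|R_z(m\mu)|\le C(|\varphi|+|\nabla\varphi|)(x-z)+C\sum_{z'\in A\setminus\{z\}}\psi(y,z,z').$$
The last sum is at most $2k(x,z)+(\Lambda/N)|x-z|^{-s}$ if $z\ne x$, and at most $\Lambda P_x/N$ if $z=x$. Each of these bounds is at most $3\Lambda P_x/N$. Their total over $z$ is at most $C$, by (4.4) and Lemma 4.3(a). Together with Lemma 4.3(c), this gives $\sum_{z\in A}R_z(m\mu)^2\le C\Lambda E_x$.

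The weight $m\mu$ takes equal values at $x$ and $y$, so $|R_y(m\mu)-R_x(m\mu)|\le CJ_x$. Therefore
$$\rho_m\le C(\Lambda E_x+J_x^2).$$

*Swap along $e$.* Write $\pi=\pi_e$. For $z\in A$, subtracting $R_z(\mu)=0$ gives
$$\begin{aligned}R_{\pi z}(m\mu)={}&-\sum_{z'\in A}\big[\varphi(\pi z-\pi z')-\varphi(z-z')\big]\mu_{z'}\\&+\sum_{\{z',z''\}\subseteq A\setminus\{z\}}\big[\psi(\pi z,\pi z',\pi z'')-\psi(z,z',z'')\big]\mu_{z'}\mu_{z''}.\end{aligned}$$
A pair contributes only if exactly one of its points lies in $e$. A triple contributes only if it meets $e$. Hence $\sum_{z\in A}|R_{\pi z}(m\mu)|\le C\sum_{x\in e\cap A}J_x$, and so
$$\rho_e\le C\sum_{x\in e\cap A}J_x^2.$$

All other marks have $\rho_m=0$. Also $\mathcal B\le C\Lambda\sum_xP_x/N$. By (4.5), the last two terms of (4.3) are therefore at most
$$C\sum_{x\in A}\big[\Lambda E_x+(1+\Lambda\eta)Z_x(s+2)\big].$$
For the first three terms, use $\delta<0$, Lemma 4.2, $\frac12\le\mu_x\le\frac32$ and $|A|\le M$. Altogether,
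$$LW(A)\le\sum_{x\in A}\Big[\frac\delta{12}+\frac{C(\theta^2+\Lambda)}M+(C\Lambda-c\theta)\frac{P_x}N+(C+C\Lambda\eta-c\Lambda)Z_x(s+2)\Big].$$

The constants here depend only on $d$. Choose $\eta\le1/34$ with $C\eta\le c/2$. Next choose $\Lambda\ge2C/c$, large enough also for the requirement stated after Lemma 4.3. Then choose $\theta\ge1$ with $c\theta\ge C\Lambda$. The last two terms in the bracket are now nonpositive, and $K_0=12(C(\theta^2+\Lambda)+1)$ suffices. ∎

### 4.4 Proof of Proposition 4.1

Fix the parameters of Lemma 4.5, and recall that $(\lambda+1)\kappa=\lambda/(2dN+\lambda)$. From (2.4),
$$\begin{aligned}\delta&=\lambda-1-\frac{\log N}{2\pi N}+O(N^{-1})&&\big(d=2,\ \ 1\le\lambda\le1+\tfrac{\log N}N\big),\\ \delta&=\lambda-1-\frac{G(0)-1}{2dN}+O(N^{-2})&&\big(d\ge3,\ \ 1\le\lambda\le1+\tfrac{G(0)}N\big),\end{aligned}$$
uniformly in $\lambda$. For large $K$, the values of $\lambda$ in the proposition thus satisfy $\delta\le-K_0/M$.

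Suppose that $\sigma(\{0\})>0$. On admissible sets, define
$$u(A)=w_1\frac{\sigma(A)}{\sigma(\{0\})}-W(A).$$
This function is bounded above, and it vanishes on $\varnothing$ and on singletons. Let $u^*\ge0$ be its supremum over nonempty good sets.

If $A$ is admissible and $t_x(A)>\eta$, then (2.1) and Lemma 4.4(c) give $u(A)\le u(A\setminus\{x\})$. Removing such points one at a time leads to a good set. Hence $u\le u^*$ on all admissible sets.

Now let $A$ be nonempty and good. Every $mA$ is admissible, and the total jump rate from $A$ is at most $CNM$. Since $L\sigma=0$, Lemma 4.5 gives
$$\frac1M\le Lu(A)\le CNM\,\big(u^*-u(A)\big).$$
Choosing $A$ with $u(A)$ close enough to $u^*$ gives a contradiction. ∎

Propositions 3.1 and 4.1 prove **Theorem 1**. Proposition 4.1 also gives the lower bound in Theorem 2.

## 5. Survival in dimensions $d\ge3$

We now prove Theorem 3. In this section the arrow $x\to y$ has rate $\lambda q(y-x)$, and implied constants may depend on $q$. Assume $1\le\lambda\le1+(\vartheta_q+1)/N$.

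**The kernel.** Let $u$ be the uniform distribution on the neighbours of $0$. Put
$$\nu=2dN+\lambda,\qquad p=\frac{2dNu+\lambda q}\nu,\qquad G_p=\sum_{n\ge0}p^{*n},\qquad H=G_p*q .$$
The Fourier transforms of $u,q,p$ are real, and $1-\hat p\ge(2dN/\nu)(1-\hat u)$. So $G_p$ and $H$ are bounded uniformly in $N$. Integrating against normalised Lebesgue measure on the torus, we also get
$$\frac\lambda\nu(q*H)(0)=\frac\lambda\nu\int\frac{\hat q^2}{1-\hat p}\le\frac\lambda{2dN}\int\frac{\hat q^2}{1-\hat u}=\frac{\lambda\vartheta_q}N.\tag{5.1}$$

Define $U=1_0+a_1H+a_2G_p+a_3$, where
$$a_1=\frac\lambda{2\nu},\qquad a_2=\frac{a_1\lambda\,\big(H(0)-(q*H)(0)\big)}{\nu-\lambda\big(G_p(0)-H(0)\big)},\qquad a_3=N^{-2}+|a_2|G_p(0).$$
Then $a_2,a_3=O(N^{-2})$, and $U_0:=U(0)\ge1$.

Evaluate the identities $H-p*H=q$ and $G_p-p*G_p=1_0$ at the origin. By symmetry, for $|v|=1$ they give
$$2dN\big(H(0)-H(v)\big)=\lambda\big((q*H)(0)-H(0)\big),$$
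$$2dN\big(G_p(0)-G_p(v)\big)=\nu-\lambda\big(G_p(0)-H(0)\big).$$
Our choice of $a_2$ therefore makes $U(0)-U(v)=1$. The same identities give
$$2\nu(U-p*U)=2\nu(1+a_2)1_0-4dNu-\lambda q.\tag{5.2}$$

The kernel $U-a_3$ has Fourier multiplier $1+(a_1\hat q+a_2)/(1-\hat p)$. For large $N$ this is at least 1 on the neighbourhood $\{\hat q>\frac12\}$ of the origin, and it is $1+O(1/N)$ elsewhere. Hence, for finitely supported $\mu\ge0$,
$$\langle\mu,U*\mu\rangle\ge\tfrac12\|\mu\|^2+a_3\|\mu\|_1^2 .$$

**The submartingale.** Define
$$W(A)=\max\big\{2\|\mu\|_1-\langle\mu,U*\mu\rangle:\ \mu\ge0\text{ supported in }A\big\}.$$
The maximum exists, and $0\le W\le1/a_3$. Also $W(\varnothing)=0$ and $W(\{0\})=1/U_0$.

Let $\mu$ be a maximiser, with support $S$. Then $R=1-U*\mu$ vanishes on $S$. For $x\in S$ and $y\notin S$, modify $\mu$ as in Section 2.3. The functional changes by

- $-U_0\mu_x^2$ for a death at $x$;
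- $2\mu_xR(y)-U_0\mu_x^2$ for an arrow $x\to y$;
- $2\mu_xR(y)-2\mu_x^2$ for a swap along $\{x,y\}$.

For all other marks, keep $\mu$ unchanged. With $k=\lambda U_0q+4dNu$, we obtain
$$LW(A)\ge-U_0\|\mu\|^2+2\nu\langle\mu,p*R\rangle-\sum_{x\in S,\,y\notin S}k(y-x)\mu_x^2 .$$
Since $k$ is even and nonnegative, the last sum is at most $\|k\|_1\|\mu\|^2-\langle\mu,k*\mu\rangle$. Moreover,
$$\langle\mu,p*R\rangle=\langle\mu,p*R-R\rangle=\langle\mu,(U-p*U)*\mu\rangle.$$
Substituting (5.2) gives
$$LW(A)\ge\big[2\lambda+2\nu a_2-(1+\lambda)U_0\big]\|\mu\|^2+\lambda(U_0-1)\langle\mu,q*\mu\rangle .$$
The last term is nonnegative. To evaluate the bracket, note that
$$2\nu a_2=2a_1\big(H(0)-(q*H)(0)\big)+O(N^{-2}),\qquad(1+\lambda)U_0=1+\lambda+2a_1H(0)+O(N^{-2}).$$
By (5.1), the bracket is at least $\lambda-1-\vartheta_q/N-O(N^{-2})$.

Take $\lambda=1+\vartheta_q/N+K/N^2$ with $K$ large. Then $LW\ge0$. Since $W$ is bounded and the chain does not explode, $W(\xi_t)$ is a submartingale. Starting from one particle, we get
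$$\mathbb P(\xi_t\ne\varnothing)\ge a_3\,\mathbb E\,W(\xi_t)\ge a_3/U_0>0\qquad\text{for all }t.$$
This proves **Theorem 3**. ∎

For $q=u$, we have $2d\,\vartheta_q=(u*u*G)(0)=G(0)-1$. Theorem 3 therefore gives the upper bound in **Theorem 2**, and completes its proof. ∎
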